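\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\setlist[enumerate]{label=(\alph*)}
\setlist[itemize]{leftmargin=20pt}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\BP}{\mathrm{BP}}
\newcommand{\BPn}[1]{\mathrm{BP}\langle #1\rangle}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\cA}{\mathcal A}
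\newcommand{\textbpn}{\texorpdfstring{$\BPn n$}{BP<n>}}
\newcommand{\textp}{\texorpdfstring{$p$}{p}}

\title[A short proof of the uniqueness of $\BPn n$]{A short proof of the uniqueness of $p$-local truncated Brown--Peterson spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Lee's theorem that a $p$-local spectrum of finite type with the mod $p$ cohomology of $\BPn n$ is equivalent to $\BPn n$. The proof is the same at every prime, so it also settles the cases $p=2$, $n\geq4$, which Lee left as a conjecture. The required vanishing line in the Adams spectral sequence is obtained by splitting a \v Cech complex over a Frobenius algebra. The passage from $p$-complete to $p$-local spectra is a Mittag-Leffler argument, and no endomorphisms of $\BPn n$ have to be constructed.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
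\subsection{Main results}
Fix a prime $p$. The Brown--Peterson spectrum has coefficient ring $\pi_*\BP=\mathbb Z_{(p)}[v_1,v_2,\dots]$, where $|v_i|=2p^i-2$. Killing the generators beyond the $n$-th produces the spectrum
\[
  \BPn n=\BP/(v_{n+1},v_{n+2},\dots).
\]
The construction depends on a choice of generators, but the mod $p$ cohomology of the result does not. Lee \cite{Lee} proved that this cohomology, as a module over the Steenrod algebra $\cA$, determines the $p$-local homotopy type if $p$ is odd or $n\leq3$. We give a shorter proof, which yields the strongest form of his theorem with no restriction on $p$ or $n$.

\begin{theorem}\label{thm:main}
Let $p$ be any prime, let $n\geq0$, and let
\[
  Y=\Sigma^{2i_1}\BPn n\oplus\cdots\oplus\Sigma^{2i_q}\BPn n,
  \qquad 0\leq i_1,\dots,i_q<p^{n+1}-1.
\]
Let $X$ be a $p$-local spectrum of finite type.
\begin{enumerate}
\item Every isomorphism of $\cA$-modules $H^*Y\to H^*X$ is induced by an equivalence $X\to Y$.
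\item For every equivalence $f:X_p^\wedge\to Y_p^\wedge$, there is an equivalence $g:X\to Y$ with $g/p\simeq f/p$.
\end{enumerate}
\end{theorem}

The algebraic input is the following vanishing line.

\begin{theorem}\label{thm:vanish}
Let $p$ be any prime and let $n\geq m\geq0$. If $t-s$ is odd and $t+s>1-2p^{n+1}$, then
\[
  \Ext_{\cA}^{s,t}(H^*\BPn m,H^*\BPn n)=0.
\]
\end{theorem}

Theorem \ref{thm:main} contains Theorems 1.1, 1.2 and 1.7 of \cite{Lee}. Theorem \ref{thm:vanish} is Theorem 1.3 of that paper with the explicit constant $\varepsilon=2$. Since $p=2$ is allowed, they prove \cite[Conjecture 1.5]{Lee}.

\begin{remark}
The problem goes back to Adams and Priddy \cite{AP}, who solved it for $n=1$. They computed the relevant Ext groups and then used Adams operations to remove the $p$-completion. Angeltveit and Lind \cite{AL} took up the $p$-complete statement for general $n$. Lee found a gap in their bound on Adams filtrations and repaired it outside the case $p=2$, $n\geq4$. He reports that Angeltveit independently proposed a similar repair, and he attributes the $p$-complete theorem to Angeltveit and Lind. The $p$-local theorem is due to Lee, and his is the only earlier proof of it that we know. We use no result of these three papers, but we keep their strategy of starting from the Adams spectral sequence.
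\end{remark}

\subsection{Applications}
Theorem \ref{thm:main}(a) removes the restriction at $p=2$ from \cite[Corollary 1.8]{Lee}.

\begin{corollary}
For all $p$ and $n$, any two choices of generators of $\pi_*\BP$ give equivalent spectra $\BPn n$.
\end{corollary}

The existence of many maps $\BPn n\to\Sigma^{2d}\BPn m$, which is the main input to Lee's $p$-local argument, is a by-product of ours. See Remark \ref{rmk:many}.

\subsection{Proof outline}
The groups in Theorem \ref{thm:vanish} are dual to the Koszul homology of the elements $\sum_i v_i\xi_{j-i}^{p^i}$, $j>n$, acting on polynomials in the $\xi_j$ and the $v_i^{-1}$. Filtering by the base $p$ digits of exponents turns this into Tor over finite-dimensional Frobenius algebras. Over such an algebra, the module in question becomes projective as soon as any one $v_i$ is inverted. In the relevant degrees, the \v Cech complex is therefore a finite projective resolution, and it must split (Lemma \ref{lem:cech}).

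This treats $v_0,\dots,v_m$ simultaneously. The arguments of \cite{AL} and \cite{Lee} instead bound the exponent of one $v_i$ at a time, by zig-zags between representing cycles. We do not need these zig-zags, the mixed weight filtrations and normal representatives that control them, or a case analysis on $p$ and $n$.

For the $p$-local statement, we apply the Adams spectral sequence once more, to the quotient of $X$ by an odd skeleton. The obstruction group for extending a map from that skeleton to $Y_p^\wedge$ turns out to be finite. A $\lim^1$ term then vanishes, and it follows that every map $X\to Y_p^\wedge$ is congruent modulo $p^2$ to one that factors through $Y$. This replaces the computation of the action of Ext on homotopy groups and the construction of operations in \cite[Section 5]{Lee}.

Several of the tools are borrowed. The complex \eqref{eq:ext} and its weight grading are used in \cite{AL} and \cite{Lee}. The digit filtration is the one behind May's spectral sequence \cite{May}. Gao and Raicu \cite{GR} use truncated symmetric powers to study the cohomology of the hypersurface $\sum v_iy_i=0$, which is the analogue of our problem with a single relation. Splitting a \v Cech complex in a range of degrees is a technique from modular invariant theory; see \cite{Sym}. Proposition \ref{prop:dense} is a skeletal counterpart of \cite[Propositions 4.4 and 4.10]{Lee}, whose idea comes from \cite{AP}. We prove it by a standard argument from the theory of phantom maps \cite{McG}.

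\subsection{Notations and conventions}
\begin{itemize}
\item Homology and cohomology have coefficients in $\Fp$. We grade $H^*$ cohomologically, and $M^{>c}$ is the part of a graded module $M$ in degrees greater than $c$.
\item \emph{Finite type} means bounded below with homotopy groups finitely generated over $\mathbb Z_{(p)}$.
\item The \emph{stem} of $\Ext^{s,t}$ is $t-s$. A bigraded group is \emph{finite in stem $d$} if the sum of all its terms with $t-s=d$ is finite.
\item $\Lambda(x_1,\dots,x_r)$ is an exterior algebra over $\Fp$, and $T(x_1,\dots,x_r)=\Fp[x_1,\dots,x_r]/(x_1^p,\dots,x_r^p)$. In a tensor product of algebras, different factors commute without signs.
\item We put $\sigma_j=1+p+\dots+p^{j-1}$, with $\sigma_0=0$.
\end{itemize}

\section{Cohomology of \textbpn}
\subsection{Milnor primitives}\label{ssec:milnor}
Let $\xi_j$ and $\tau_j$ denote the \emph{conjugates} of Milnor's generators of the dual Steenrod algebra \cite{Milnor}. Their degrees are $2p^j-2$ and $2p^j-1$, and, with $\xi_0=1$, their coproducts are
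\[
  \psi(\xi_j)=\sum_{i=0}^j\xi_i\otimes\xi_{j-i}^{p^i},\qquad
  \psi(\tau_j)=1\otimes\tau_j+\sum_{i=0}^j\tau_i\otimes\xi_{j-i}^{p^i}.
\]
Let $Q_i\in\cA$ be the primitive dual to $\tau_i$, and let $E(n)=\Lambda(Q_0,\dots,Q_n)$. For any choice of generators of $\pi_*\BP$, we have $H^*\BPn n=\cA//E(n):=\cA\otimes_{E(n)}\Fp$ by \cite[Proposition 1.7]{Wilson}. The dual of this module is
\[
  H_*\BPn n=P\otimes\Lambda(\tau_{n+1},\tau_{n+2},\dots),\qquad P=\Fp[\xi_1,\xi_2,\dots].
\]
For $i\leq n$, the coproduct formulas show that the transpose of $Q_i$ is the $P$-linear derivation
\begin{equation}\label{eq:Q}
  \tau_j\longmapsto\xi_{j-i}^{p^i},
\end{equation}
up to a sign that depends only on the degree. At $p=2$, the actual product satisfies $\tau_j^2=\xi_{j+1}$, but the monomial basis and the action of this derivation on it are as stated, and we use nothing else.

\begin{lemma}\label{lem:basic}
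The $E(n)$-module $\cA//E(n)$ is a direct sum of finite-dimensional modules, and its $Q_0$-homology is zero in odd degrees.
\end{lemma}
\begin{proof}
Give $\xi_j$ and $\tau_j$ \emph{weight} $p^j$. The derivations \eqref{eq:Q} preserve weight, and there are finitely many monomials of each weight. For $i=0$, formula \eqref{eq:Q} defines the Koszul complex of the regular sequence $\xi_{n+1},\xi_{n+2},\dots$ in $P$, whose homology is $\Fp[\xi_1,\dots,\xi_n]$.
\end{proof}

\subsection{Ext as Koszul homology}
Let $m\leq n$ and $S=\Fp[v_0,\dots,v_m]$. For an $\cA$-module $M$, change of rings and the Koszul resolution give
\begin{equation}\label{eq:ext}
  \Ext_{\cA}(\cA//E(m),M)=\Ext_{E(m)}(\Fp,M)=H\Bigl(S\otimes M,\ \sum_{i=0}^m v_iQ_i\Bigr).
\end{equation}
The second equality holds for any $E(m)$-module. Here $v_i$ has bidegree $(s,t)=(1,2p^i-1)$, and $M^d$ has bidegree $(0,-d)$. If $M$ is finite in each degree, then the complex is finite in each bidegree.

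\begin{construction}
Let $S^\vee$ be the graded dual of $S$. It has a basis of monomials $v^{-R}=v_0^{-r_0}\cdots v_m^{-r_m}$ with all $r_i\geq0$. The ring $S$ acts by multiplication, a monomial with a positive exponent being read as zero. By \eqref{eq:Q}, the dual of the complex \eqref{eq:ext} for $M=\cA//E(n)$ is the Koszul complex
\[
  K(m,n)=S^\vee\otimes P\otimes\Lambda(\tau_{n+1},\tau_{n+2},\dots),\qquad
  d\tau_j=\sum_{i=0}^m v_i\xi_{j-i}^{p^i}.
\]
\end{construction}

\begin{definition}
The \emph{Koszul degree} $k$, the \emph{weight} $w$ and the \emph{length} $\ell$ of a monomial are defined additively by the table
\[
\begin{array}{c|ccc}
   & v_i & \xi_j & \tau_j\\ \hline
  k & 0 & 0 & 1\\
  w & 0 & p^j & p^j\\
  \ell & -p^i & 1 & 0
\end{array}
\]
In particular, $v_i^{-1}$ has length $p^i$.
\end{definition}

The differential of $K(m,n)$ lowers $k$ by one and preserves $w$ and $\ell$. Checking on $v_i^{-1}$, $\xi_j$ and $\tau_j$, we see that the dual of a monomial of degree $(k,w,\ell)$ lies in a bidegree $(s,t)$ with
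\begin{equation}\label{eq:degree}
  t+s=2\ell-2w+k.
\end{equation}
Thus odd stems correspond to odd values of $k$.

\section{Uniqueness of \textp-complete \textbpn}
We first treat $m=n$, so $S=\Fp[v_0,\dots,v_n]$ in Lemma \ref{lem:cech} and Proposition \ref{prop:koszul}.

\subsection{A projectivity lemma}
Let $J$ be a finite set of positive integers. For each $j\in J$, let $T_j$ stand for either $T$ or $\Lambda$, and put
\[
  U=\bigotimes_{j\in J}T_j(y_{j,c}:0\leq c<j),\qquad
  B=\bigotimes_{j\in J}T_j(z_{j,e}:0\leq e<j-n).
\]
The factors of $B$ with $j\leq n$ are just $\Fp$. Both $T$ and $\Lambda$ are functorial for linear substitutions of the generators over any commutative $\Fp$-algebra. Hence
\begin{equation}\label{eq:z}
  z_{j,e}\longmapsto\sum_{i=0}^n v_i^{p^e}y_{j,i+e}
\end{equation}
defines an algebra map $B\to S\otimes U$, and $N\otimes U$ is a left $B$-module for every $S$-module $N$. Give $y_{j,c}$ length $p^c$. The right side of \eqref{eq:z} has length zero, so the action of $B$ preserves length.

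\begin{lemma}\label{lem:cech}
Let $L$ be the largest length of a nonzero monomial of $U$. If $\ell+\sigma_{n+1}>L$, then the length $\ell$ part of $S^\vee\otimes U$ is a projective $B$-module.
\end{lemma}
\begin{proof}
The algebra $B$ is a tensor product of exterior and truncated polynomial algebras, so it is a finite-dimensional local Frobenius algebra. Consequently, a $B$-module $N$ is projective if $\Tor_1^B(\Fp,N)=0$, and every projective $B$-module is injective.

Let $S'$ be obtained from $S$ by inverting a nonempty set of the variables. We claim that $S'\otimes U$ is projective over $B$. Given a prime ideal $\mathfrak q$ of $S'$, let $i$ be the least index with $v_i\notin\mathfrak q$. For $j\in J$ with $j>n$, the coefficients of $y_{j,i},\dots,y_{j,i+j-n-1}$ in the $j-n$ linear forms \eqref{eq:z} make up a square matrix. Modulo $\mathfrak q$, this matrix is triangular with diagonal entries $v_i^{p^e}$, so it is invertible over $S'_{\mathfrak q}$. After a linear change of the $y_{j,c}$ over $S'_{\mathfrak q}$, the images of the $z_{j,e}$ are therefore among the generators, and $S'_{\mathfrak q}\otimes U$ is free over $B$. The $S'$-module $\Tor_1^B(\Fp,S'\otimes U)$ thus vanishes at every prime, which proves the claim.

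Now consider the \v Cech complex of $v_0,\dots,v_n$, that is, the exact sequence
\[
  0\to S\to\bigoplus_iS[v_i^{-1}]\to\bigoplus_{i<i'}S[(v_iv_{i'})^{-1}]\to\cdots\to S[(v_0\cdots v_n)^{-1}]\to S^\vee\to0.
\]
The map to $S^\vee$ sends $v^{-R}/(v_0\cdots v_n)$ to $v^{-R}$, so it lowers length by $\sigma_{n+1}$. The other maps preserve length. Tensor with $U$, and take the summand of the resulting sequence that ends in $(S^\vee\otimes U)_\ell$. Its first term is $(S\otimes U)_{\ell+\sigma_{n+1}}$, which is zero because all lengths in $S\otimes U$ are at most $L$. By the claim, what remains is a finite projective resolution of $(S^\vee\otimes U)_\ell$. Since projectives are injective, this resolution splits step by step from the left, and $(S^\vee\otimes U)_\ell$ is projective.
\end{proof}

\subsection{The vanishing line}

\begin{proposition}\label{prop:koszul}
If the homology of $K(n,n)$ is nonzero in degree $(k,w,\ell)$ and $k\geq1$, then
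\[
  2\ell-2w+k\leq1-2p^{n+1}.
\]
\end{proposition}
\begin{proof}
Let the polynomial ring $F=\Fp[f_{n+1},f_{n+2},\dots]$ act on $S^\vee\otimes P$ through $f_j\mapsto\sum_{i=0}^nv_i\xi_{j-i}^{p^i}$, where $f_j$ has weight $p^j$ and length zero. Then
\[
  H_k(K(n,n))=\Tor^F_k(\Fp,S^\vee\otimes P).
\]
This group is also the homology of the normalized bar complex, whose $k$-th term is $\overline F^{\otimes k}\otimes S^\vee\otimes P$. Here $\overline F$ is the augmentation ideal.

Filter $P$ and $F$ increasingly, giving a monomial the sum of the base $p$ digits of all its exponents as its filtration, and put $S^\vee$ in filtration zero. Digit sums are subadditive, with equality exactly when no carry occurs. So the filtrations are multiplicative, and
\begin{align*}
  \gr P&=\bigotimes_{j\geq1}T(y_{j,c}:0\leq c<j), & y_{j,c}&=[\xi_{j-c}^{p^c}],\\
  \gr F&=\bigotimes_{j>n}T(z_{j,e}:0\leq e<j-n), & z_{j,e}&=[f_{j-e}^{p^e}].
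\end{align*}
The element $f_{j-e}^{p^e}$ acts as $\sum_iv_i^{p^e}\xi_{j-e-i}^{p^{i+e}}$. Hence the action respects the filtrations, and the associated graded action is \eqref{eq:z}. The bar complex inherits a filtration that is exhaustive and bounded below. Its associated graded is the bar complex of $\gr F$ acting on $S^\vee\otimes\gr P$, which must therefore also have nonzero homology in degree $(k,w,\ell)$.

This last complex has a further grading by sequences $a=(a_1,a_2,\dots)$, where $a_j$ is the total degree in the variables $y_{j,c}$ and $z_{j,e}$. Choose $a$ for which the homology in degree $(k,w,\ell)$ is nonzero, and let $J=\{j:a_j>0\}$. The variables with first index $j$ have weight $p^j$, and each of the $k$ bar factors contains some $z_{j,e}$. Thus
\begin{equation}\label{eq:a}
  w=\sum_{j\in J}a_jp^j,\qquad 1\leq k\leq\sum_{j>n}a_j.
\end{equation}

The part of the bar complex of degree $a$ involves the $j$-th factors of $\gr P$ and $\gr F$ only in degrees at most $a_j$. It is therefore unchanged if we delete the factors with $a_j=0$ and replace $T$ by $\Lambda$ in the factors with $a_j=1$. We now have algebras $U$ and $B$ as in Lemma \ref{lem:cech}, with $\Tor_k^B(\Fp,(S^\vee\otimes U)_\ell)\neq0$. Since $k\geq1$, the lemma gives
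\begin{equation}\label{eq:ell}
  \ell+\sigma_{n+1}\leq\sum_{j\in J}L_j,\qquad
  L_j=\begin{cases}\sigma_j&\text{if }a_j=1,\\ (p-1)\sigma_j=p^j-1&\text{if }a_j\geq2,\end{cases}
\end{equation}
because $L_j$ is the largest length in the $j$-th factor of $U$. Combining \eqref{eq:a} and \eqref{eq:ell}, we obtain
\[
  2w-k-2\ell\geq2\sigma_{n+1}+\sum_{j\in J}\bigl(a_j(2p^j-1)-2L_j\bigr).
\]
The $j$-th summand is at least $b_j:=2p^j-1-2\sigma_j$. Indeed, it equals $b_j$ if $a_j=1$, and it is at least $2p^j$ if $a_j\geq2$. The numbers $b_j$ are positive and nondecreasing, since $b_0=1$ and $b_{j+1}-b_j=2p^j(p-2)$. By \eqref{eq:a}, the set $J$ contains some $j>n$. Therefore
\[
  2w-k-2\ell\geq2\sigma_{n+1}+b_{n+1}=2p^{n+1}-1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vanish}]
For $m=n$, combine Proposition \ref{prop:koszul} with \eqref{eq:degree}. This is the only case needed for Theorem \ref{thm:main}.

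In general, put $\delta=n-m$. The variables $\xi_1,\dots,\xi_\delta$ do not occur in the differential of $K(m,n)$. Raising the indices of all the $\xi_j$ and $\tau_j$ in $K(m,m)$ by $\delta$ thus gives an isomorphism
\[
  \Fp[\xi_1,\dots,\xi_\delta]\otimes K(m,m)\cong K(m,n).
\]
A nonzero homology class of $K(m,m)$ of degree $(k,w,\ell)$ with $k\geq1$ has $w\geq p^{m+1}$. Its image has degree $(k,p^\delta w,\ell)$, and Proposition \ref{prop:koszul} gives
\[
  2\ell-2p^\delta w+k\leq1-2p^{m+1}-2(p^\delta-1)p^{m+1}=1-2p^{n+1}.
\]
Multiplication by $\xi_j$ only lowers the quantity \eqref{eq:degree}, so the theorem follows.
\end{proof}

\subsection{The Adams spectral sequence}\label{ssec:adams}
For $p$-local spectra $Z$ and $Y$ of finite type, the Adams spectral sequence
\[
  E_2^{s,t}=\Ext_{\cA}^{s,t}(H^*Y,H^*Z)\Longrightarrow[\Sigma^{t-s}Z,Y_p^\wedge]
\]
converges conditionally, and it converges strongly if each $E_2^{s,t}$ is finite \cite[Theorem 7.1 and Section 15]{Boardman}. By \eqref{eq:ext}, this is the case when $H^*Y$ is a finite sum of suspensions of $\cA//E(m)$. We use two consequences of strong convergence. If $E_2$ is zero in stem $-1$, then every $\cA$-linear map $H^*Y\to H^*Z$ is induced by a map $Z\to Y_p^\wedge$. If $E_2$ is finite in stem $-1$, then $[\Sigma^{-1}Z,Y_p^\wedge]$ is finite.

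\begin{corollary}\label{cor:complete}
For $X$ and $Y$ as in Theorem \ref{thm:main}, every isomorphism of $\cA$-modules $H^*Y\to H^*X$ is induced by an equivalence $X_p^\wedge\to Y_p^\wedge$.
\end{corollary}
\begin{proof}
Stem $-1$ of $\Ext_{\cA}(H^*Y,H^*X)$ is the sum over $\alpha,\beta$ of the stems $-1+2(i_\alpha-i_\beta)$ of $\Ext_{\cA}(\cA//E(n),\cA//E(n))$. These stems are odd and at least $3-2p^{n+1}$, so they vanish by Theorem \ref{thm:vanish}. The isomorphism is therefore induced by a map $X\to Y_p^\wedge$. A mod $p$ cohomology isomorphism between bounded below spectra becomes an equivalence after $p$-completion.
\end{proof}

\section{Approximating \textp-complete maps by \textp-local maps}

\begin{proposition}\label{prop:dense}
Let $Y$ be a $p$-local spectrum of finite type, and let $X$ be the homotopy colimit of a sequence of finite $p$-local spectra $X_c$. Suppose that each restriction map $[X,Y_p^\wedge]\to[X_c,Y_p^\wedge]$ has finite cokernel. Then the cokernel of $[X,Y]\to[X,Y_p^\wedge]$ is a $\mathbb Q$-vector space.
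\end{proposition}
\begin{proof}
For a finite $p$-local spectrum $W$, the $\mathbb Z_{(p)}$-module $[W,Y]$ is finitely generated, and $[W,Y_p^\wedge]=[W,Y]\otimes\mathbb Z_p$. Put $G_c=[X_c,Y]$. For $c'\geq c$, the image of $G_{c'}\otimes\mathbb Z_p$ in $G_c\otimes\mathbb Z_p$ contains the image of $[X,Y_p^\wedge]$. Hence the cokernel of $G_{c'}\to G_c$ is finite, of order bounded independently of $c'$. The decreasing images of the $G_{c'}$ in $G_c$ must then stabilize. This is the Mittag-Leffler condition, so $\lim^1G_c=0$.

By the Milnor sequence, the first map in
\[
  [X,\Sigma Y]\to\lim_c\,[X_c,\Sigma Y]\to\lim_c\,[X_c,\Sigma Y_p^\wedge]
\]
is injective. So is the second, since a finitely generated $\mathbb Z_{(p)}$-module embeds in its completion. It follows that $[X,\Sigma Y]\to[X,\Sigma Y_p^\wedge]$ is injective. If $C$ is the cofiber of $Y\to Y_p^\wedge$, we get an exact sequence
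\[
  [X,Y]\to[X,Y_p^\wedge]\to[X,C]\to0.
\]
The spectrum $C$ is $p$-local and $C/p=0$, so $[X,C]$ is a $\mathbb Q$-vector space.
\end{proof}

\section{Uniqueness of \textp-local \textbpn}
We verify the hypothesis of Proposition \ref{prop:dense} for the odd skeleta of a minimal cell structure. The algebraic statement comes first.

\begin{lemma}\label{lem:finite}
Let $m\leq n$, let $M=\cA//E(n)$, and let $c$ be an odd integer. Then $\Ext_{E(m)}(\Fp,M^{>c})$ is finite in each odd stem.
\end{lemma}
\begin{proof}
Only finitely many of the summands in Lemma \ref{lem:basic} are nonzero in degrees at most $c$. So $M^{>c}=M'\oplus M''$ as an $E(m)$-module, where $M'$ is finite-dimensional and $M''$ is a summand of $M$. By Theorem \ref{thm:vanish}, the module $M''$ contributes to a given odd stem in only finitely many bidegrees, and each contribution is finite.

If $d>c$ is odd, then also $d-1>c$. Hence $M^{>c}$, like $M$, has no $Q_0$-homology in odd degrees, and the same holds for its summand $M'$. Filter the complex \eqref{eq:ext} for $M'$ by powers of the ideal $(v_1,\dots,v_m)$. The filtration is finite in each bidegree, and the associated graded complex has differential $v_0Q_0$. Its cohomology in odd stems is therefore
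\[
  \Fp[v_1,\dots,v_m]\otimes\ker\bigl(Q_0:(M')^{\mathrm{odd}}\to M'\bigr).
\]
This is finite in each stem, because $M'$ is finite and $v_1,\dots,v_m$ lie in positive stems.
\end{proof}

\begin{proposition}\label{prop:local}
Let $m\leq n$, and let $X$ and $Y$ be $p$-local spectra of finite type. Suppose that $H^*X$ and $H^*Y$ are finite sums of even suspensions of $\cA//E(n)$ and $\cA//E(m)$, respectively. Then the cokernel of $[X,Y]\to[X,Y_p^\wedge]$ is a $\mathbb Q$-vector space.
\end{proposition}
\begin{proof}
We recall the construction of minimal skeleta. Put $Z_c=X$ for $c\ll0$. Given a $(c-1)$-connected spectrum $Z_{c-1}$ of finite type, lift a basis of $H_c(Z_{c-1})=\pi_c(Z_{c-1})/p$ to a map from a finite sum of $p$-local $c$-spheres, and let $Z_c$ be its cofiber. Then $Z_c$ is $c$-connected by Nakayama's lemma, and $H^*Z_c=(H^*X)^{>c}$ by induction. The fibers $X_c$ of the maps $X\to Z_c$ are finite $p$-local spectra with homotopy colimit $X$.

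Let $c$ be odd. By Lemma \ref{lem:finite} and change of rings, $\Ext_{\cA}(H^*Y,H^*Z_c)$ is finite in stem $-1$. By Section \ref{ssec:adams}, the last group in the exact sequence
\[
  [X,Y_p^\wedge]\to[X_c,Y_p^\wedge]\to[\Sigma^{-1}Z_c,Y_p^\wedge]
\]
is finite. Now apply Proposition \ref{prop:dense} to the sequence of $X_c$ with $c$ odd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We prove (b) first. The equivalence $f$ identifies $H^*X$ with $H^*Y$, so Proposition \ref{prop:local} applies with $m=n$. Regard $f$ as an element of $[X_p^\wedge,Y_p^\wedge]=[X,Y_p^\wedge]$. Its class in the cokernel is divisible by $p^2$, so
\[
  f=g_p^\wedge+p^2h
\]
for some $g:X\to Y$ and $h:X_p^\wedge\to Y_p^\wedge$. Since $p^2$ annihilates the identity of the mod $p$ Moore spectrum, we have $g/p\simeq f/p$. In particular, $g/p$ is an equivalence. The homotopy groups of the cofiber of $g$ are then finitely generated $\mathbb Z_{(p)}$-modules on which $p$ is invertible. They vanish, so $g$ is an equivalence.

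For (a), realize the given isomorphism by an equivalence $f:X_p^\wedge\to Y_p^\wedge$ using Corollary \ref{cor:complete}, and choose $g$ as above. The map $p^2h$ is zero on mod $p$ cohomology, so $g$ induces the same isomorphism as $f$.
\end{proof}

\begin{remark}\label{rmk:many}
In the proof of Proposition \ref{prop:dense}, the stable images form a tower of surjections. So $[X,Y]$ maps onto the stable image in $[X_c,Y]$, which has finite index. For $X$ and $Y$ as in Proposition \ref{prop:local}, we have $\pi_iX_c=\pi_iX$ when $i<c$, and it follows that
\[
  [X,Y]\otimes\mathbb Q\to\prod_{i<c}\Hom_{\mathbb Q}(\pi_iX\otimes\mathbb Q,\pi_iY\otimes\mathbb Q)
\]
is surjective for every $c$. Taking $X=\BPn n$ and $Y=\Sigma^{2d}\BPn m$ gives \cite[Theorems 1.11 and 1.12]{Lee} at all primes.
\end{remark}

\end{document}
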